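\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Disconnected Common Graphs via H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{common} if no $2$-colouring of the edges of a large complete graph has asymptotically fewer monochromatic copies of it than a random colouring does. Lee and Noel proved that the disjoint union of $k$ triangles and $\ell$ edges is common when $k=2$ and $\ell\leq 2$, and when $k\geq3$ and $\ell\leq 5k/3$. Their argument passes through a constrained optimization problem and ends with sixteen cases that are checked numerically. We give a short proof of both statements which can be checked by hand. After the classical triangle bounds of Goodman and Bollob\'as, it needs only H\"older's Inequality and two elementary estimates. A few more lines extend the range for $k\geq3$ to $\ell\leq 1.9k-0.7$.
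\end{abstract}

\section{Introduction}

In 1959, Goodman~\cite{Goodman} showed that, however the edges of $K_N$ are coloured red and blue, at least a $1/4-o(1)$ proportion of the triangles are monochromatic. This is the proportion that a random colouring gives. A graph $H$ is called \emph{common} if it behaves like the triangle, in that random colourings asymptotically minimize the number of its monochromatic copies. Conjectures of Erd\H{o}s~\cite{Erdos} and of Burr and Rosta~\cite{BurrRosta} predicted this for all cliques and for all graphs, respectively. Counterexamples were found by Thomason~\cite{Thomason} and Sidorenko~\cite{Sidorenko}.

Commonality is delicate even for graphs with very small components. Write $\sqcup$ for disjoint union and $k\cdot F$ for $k$ disjoint copies of $F$. Although $K_3\sqcup K_2$ is uncommon, Lee and Noel~\cite{LeeNoel} discovered that two disjoint copies of it form a common graph. More generally, they proved the following.

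\begin{thm}[Lee and Noel~{\cite[Theorems~1.1 and~1.3]{LeeNoel}}]
\label{th:LN}
The graph $(k\cdot K_3)\sqcup(\ell\cdot K_2)$ is common whenever
\begin{equation}
\label{eq:range}
k=2\text{ and }0\leq\ell\leq2,\qquad\text{or}\qquad k\geq3\text{ and }0\leq \ell\leq 5k/3.
\end{equation}
\end{thm}

Our purpose is to give a short proof of this theorem. We use the language of graph limits~\cite{Lovasz}. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and the \emph{homomorphism density} of $H$ in $W$ is
\[t(H,W):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(s_u,s_v)\prod_{v\in V(H)}ds_v.\]
A graph $H$ with $e(H)$ edges is common precisely when $t(H,W)+t(H,1-W)\geq 2^{1-e(H)}$ for all graphons $W$. We prove the following inequality, in which $0^0$ is read as $1$.

\begin{thm}
\label{th:main}
If an integer $k$ and a real number $\ell$ satisfy \eqref{eq:range}, then, for every graphon $W$,
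\begin{equation}
\label{eq:main}
t(K_3,W)^kt(K_2,W)^\ell+t(K_3,1-W)^kt(K_2,1-W)^\ell\geq 2^{1-3k-\ell}.
\end{equation}
\end{thm}

Densities multiply over disjoint unions, so Theorem~\ref{th:LN} follows at once. So does its general form~\cite[Theorems~5.1 and~5.2]{LeeNoel}, which says that every $(K_3,k,\ell)$-correlated graph is common in the range \eqref{eq:range}. Here, $H$ is \emph{$(K_3,k,\ell)$-correlated} if $e(H)=3k+\ell$ and $t(H,W)\geq t(K_3,W)^kt(K_2,W)^\ell$ for all $W$.

We take from~\cite{LeeNoel} the idea of combining Goodman's theorem with a supersaturation bound of Bollob\'as, as well as the idea of reducing large $k$ to $k=3$. Lee and Noel go on to study a constrained optimization problem in two variables. An analysis of its critical points leads to three inequalities in one variable. For $k=3$ and each $\ell\in\{0,\frac13,\frac23,\dots,5\}$, they determine numerically intervals on which these hold, and a rounding argument then handles larger $k$.

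Instead, we use H\"older's Inequality to compare the left side of \eqref{eq:main} with the monochromatic density of one small graph. When the two colours are nearly balanced, that graph is $K_3$. This comparison was used for negative $\ell$ by Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV}, and it gives the same bound as the first condition in~\cite[Proposition~4.1]{LeeNoel}. The new step is to compare with $K_3\sqcup K_2$ when the colours are less balanced. In both comparisons, the loss is governed by a convex function of $\ell$, and so only the ends of an interval need to be examined. This removes the optimization problem, the numerical work and the rounding. It also gives a wider range for large $k$.

\begin{thm}
\label{th:1.9}
For integers $k\geq3$, the inequality \eqref{eq:main} holds whenever $0\leq\ell\leq(19k-7)/10$. In particular, $(k\cdot K_3)\sqcup(\ell\cdot K_2)$ is common for all integers $\ell$ in this range.
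\end{thm}

In Section~\ref{sec:classical}, we state the two classical bounds and fix notation. Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}. The next two sections are not needed for it: Section~\ref{sec:more} proves Theorem~\ref{th:1.9}, and Section~\ref{sec:sharp} shows with one colouring that Theorem~\ref{th:LN} is sharp for $k\leq3$. We close with a question. Proofs of the classical bounds are recalled in the appendix.

\section{Two Bounds on Triangle Densities}
\label{sec:classical}

Fix a graphon $W$. Since \eqref{eq:main} is symmetric in $W$ and $1-W$, we may assume that $t(K_2,W)\geq1/2$. Throughout the paper, we write
\[x:=2t(K_2,W)-1\in[0,1],\qquad y:=x^2,\qquad a:=8t(K_3,W),\qquad b:=8t(K_3,1-W).\]
Apart from $a,b\geq0$, we need only the following two facts about $W$.

\begin{thm}[Goodman~\cite{Goodman}]
\label{th:Goodman}
$a+b\geq 2+6x^2$.
\end{thm}

\begin{thm}[Bollob\'as~\cite{Bollobas}]
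\label{th:Bollobas}
$t(K_3,W)\geq\frac43t(K_2,W)-\frac23$; that is, $a\geq 16x/3$.
\end{thm}

Define
\[S(k,\ell):=\frac{(1+x)^\ell a^k+(1-x)^\ell b^k}{2}.\]
Then \eqref{eq:main} says exactly that $S(k,\ell)\geq1$. For $x<1$ and real $r$, also define
\[M(r):=\frac{(1+x)^r+(1-x)^r}{2}.\]
Note that $M(0)=1$ and that $M$, being an average of exponentials, is convex in $r$.

\section{Triangles and Edges}
\label{sec:proof}

The quantities $S(1,0)$ and $S(1,1)$ are the normalized monochromatic densities of $K_3$ and $K_3\sqcup K_2$. We need one estimate for each.

\begin{lem}
\label{lem:small}
If $0\leq x\leq1/7$ and $-5/2\leq r\leq0$, then $M(r)^2\leq S(1,0)^3$.
\end{lem}

\begin{lem}
\label{lem:large}
If $1/7\leq x\leq1/3$ and $-1\leq r\leq2$, then $M(r)^2\leq S(1,1)^3$.
\end{lem}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $k>3$, the convexity of $z\mapsto z^{k/3}$ gives $S(k,\ell)\geq S(3,3\ell/k)^{k/3}$, where $0\leq 3\ell/k\leq5$. So, we may assume that $k\in\{2,3\}$. If $x\geq1/3$, then Theorem~\ref{th:Bollobas} gives $2S(k,\ell)\geq a^k\geq(16/9)^2>2$, and we are done.

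Otherwise, let $j=0$ if $x\leq1/7$, let $j=1$ if $1/7<x<1/3$, and put $r:=(jk-\ell)/(k-1)$. We have
\[(1+x)^ja=\left((1+x)^\ell a^k\right)^{1/k}\left((1+x)^r\right)^{(k-1)/k},\]
and similarly for $(1-x)^jb$. Thus, by H\"older's Inequality,
\begin{equation}
\label{eq:Holder}
S(1,j)^k\leq S(k,\ell)\,M(r)^{k-1}.
\end{equation}
By \eqref{eq:range}, we have $r\in[-5/2,0]$ when $j=0$ and $r\in[-1,2]$ when $j=1$. Lemma~\ref{lem:small} or~\ref{lem:large} therefore gives $M(r)\leq S(1,j)^{3/2}$. The same lemma, with $0$ in place of $r$, gives $S(1,j)\geq1$. Hence
\[S(k,\ell)\geq S(1,j)^{k-3(k-1)/2}=S(1,j)^{(3-k)/2}\geq1.\qedhere\]
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By Theorem~\ref{th:Goodman}, $S(1,0)\geq1+3y$. Since $M$ is convex and $M(0)=1$, it is enough to show that $M(-5/2)^2\leq(1+3y)^3$. Using $2\sqrt{1-y}\leq2-y$, we get
\begin{align*}
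4(1-y)^5M(-5/2)^2&=(1+x)^5+(1-x)^5+2(1-y)^{5/2}\\
&\leq 2+20y+10y^2+(1-y)^2(2-y)\\
&\leq 4+15y+14y^2.
\end{align*}
On the other hand, expanding shows that $4(1-y)^5(1+3y)^3-(4+15y+14y^2)$ equals
\[y\left(1-46y-112y^2\right)+4y^4\left(50+44y-144y^2+108y^3-27y^4\right).\]
As $y\leq1/49$, we have $46y+112y^2\leq49y\leq1$ and $144y^2+27y^4<50$. So, both terms are non-negative, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
By Theorems~\ref{th:Goodman} and~\ref{th:Bollobas},
\[S(1,1)=(1-x)\frac{a+b}{2}+xa\geq(1-x)(1+3x^2)+\frac{16x^2}{3}=1+y\left(\frac{25}{3}-\frac1x-3x\right).\]
The last bracket is increasing on $[1/7,1/3]$ and equals $19/21>9/10$ at $x=1/7$. Therefore,
\begin{equation}
\label{eq:9/10}
S(1,1)\geq1+\frac{9y}{10}.
\end{equation}
By convexity, $M(r)$ is at most the larger of $M(2)=1+y$ and $M(-1)=1/(1-y)$, which is the latter. Since $y\leq1/9$, we conclude that
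\[\frac{S(1,1)^3}{M(r)^2}\geq\left(1+\frac{9y}{10}\right)^3(1-y)^2\geq\left(1+\frac{27y}{10}\right)(1-2y)=1+\frac{y(7-54y)}{10}\geq1.\qedhere\]
\end{proof}

\begin{rem}
Lee and Noel also apply their result to the disjoint union of a Sidorenko graph and a tree-like gluing of triangles and edges. These graphs are $(K_3,k,\ell)$-correlated for some $\ell\geq1-k$, which may be negative. The range $1-k\leq\ell<0$ is the easy one, treated in~\cite{GLLV}. Indeed, for $x<1$, take $j=0$ in \eqref{eq:Holder}. Then $0<r\leq1$, so $M(r)\leq1$ and $S(k,\ell)\geq S(1,0)^k\geq1$. For $x=1$, every graph has density $1$ in $W$.
\end{rem}

\section{Adding More Edges}
\label{sec:more}

The reduction to $k=3$ is wasteful when $k$ is large. Applying \eqref{eq:Holder} directly shows that each triangle after the third allows $19/10$ further edges.

\begin{proof}[Proof of Theorem~\ref{th:1.9}]
By Theorem~\ref{th:main}, we may assume that $k\geq4$ and $\ell=5+\beta(k-3)$ with $5/3<\beta\leq19/10$. If $y\geq1/20$, then Theorem~\ref{th:Bollobas} gives $a^k\geq(64/45)^2>2$, and we are done. So, suppose that $y<1/20$, and choose $j$ and $r$ as in the proof of Theorem~\ref{th:main}. Then
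\[(k-1)r=2\cdot\frac{3j-5}{2}+(k-3)(j-\beta).\]
By H\"older's Inequality, $\log M$ is convex. Together with Lemma~\ref{lem:small} or~\ref{lem:large}, this gives
\[M(r)^{k-1}\leq M\left(\frac{3j-5}{2}\right)^2M(j-\beta)^{k-3}\leq S(1,j)^3M(j-\beta)^{k-3}.\]
Since \eqref{eq:Holder} is valid for all $k>1$, it suffices to show that $M(j-\beta)\leq S(1,j)$.

If $j=0$, then $(1-y)^2\geq47/49>19/20$. By the convexity of $M$ on $[-2,0]$,
\[M(-\beta)\leq1+\frac\beta2\left(M(-2)-1\right)\leq1+\frac{19}{20}\cdot\frac{3y-y^2}{(1-y)^2}\leq1+3y\leq S(1,0).\]

If $j=1$, write $(1-x)^{1-\beta}=\sum_{n\geq0}c_nx^n$. As $0<\beta-1<1$, the coefficients $c_n$ are positive and decreasing. Also, $c_2=\beta(\beta-1)/2\leq\frac{19}{20}\cdot\frac9{10}$ and $1-y>19/20$. Thus, by \eqref{eq:9/10},
\[M(1-\beta)=\sum_{n\geq0}c_{2n}y^n\leq1+\frac{c_2y}{1-y}\leq1+\frac{9y}{10}\leq S(1,1).\qedhere\]
\end{proof}

\section{One Colouring for Three Graphs}
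\label{sec:sharp}

The next proposition is known; see~\cite{Sidorenko} and~\cite[Section~6]{LeeNoel}. We observe that a single two-part graphon, similar to those in~\cite{LeeNoel}, proves all of it.

\begin{prop}
\label{prop:sharp}
If $(k,\ell)\in\{(1,1),(2,3),(3,6)\}$, then $(k\cdot K_3)\sqcup(\ell\cdot K_2)$ is uncommon.
\end{prop}

\begin{proof}
Let $x=1/10$ and define $\lambda$ by $\lambda^3=(1+x)^3-(1-x)^3=0.602$, so that $0<\lambda<9/10$. Let $\sigma$ equal $1$ on $[0,1/2]$ and $-1$ on $(1/2,1]$. Then
\[W(s,s'):=\frac{1+x-\lambda\sigma(s)\sigma(s')}{2}\]
is a graphon with edge density $(1+x)/2$. As $\sigma$ has mean zero,
\[a=(1+x)^3-\lambda^3=(1-x)^3\qquad\text{and}\qquad b=(1-x)^3+\lambda^3=(1+x)^3.\]
Hence $S(k,\ell)=(1-y)^\ell M(3k-\ell)$. In the three cases, this equals $(1-y)(1+y)$, $(1-y)^3(1+3y)$ and $(1-y)^6(1+3y)$. Each is less than $1$, because $1+3y\leq(1+y)^3$.
\end{proof}

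\section{Conclusion}

Lee and Noel write $DE(H)$ for the least $\ell$ such that $H\sqcup(\ell\cdot K_2)$ is uncommon, and ask whether $DE(k\cdot K_3)/k$ converges. Theorem~\ref{th:1.9} and their construction~\cite[Theorem~1.4]{LeeNoel} give
\[1.9k-0.7<DE(k\cdot K_3)\leq\lceil1.9665k\rceil\]
for $k\geq3$. So, every limit point of the sequence lies in $[1.9,1.9665]$. For $k=1,2,3$, the values of $DE(k\cdot K_3)$ are $1,3,6$. For $k=4$, the bounds above leave the possibilities $7$ and $8$.

\begin{ques}
Is $(4\cdot K_3)\sqcup(7\cdot K_2)$ common?
\end{ques}

\appendix

\section{Proofs of the Classical Bounds}

Both bounds are quoted without proof in~\cite{LeeNoel}. We include the standard arguments to make the paper self-contained. The second is Bollob\'as' symmetrization argument; see also~\cite[Chapter~5]{Zhao}.

\begin{proof}[Proof of Theorem~\ref{th:Goodman}]
Let $U=2W-1$, which has mean $x$. Expand $a=t(K_3,1+U)$ and $b=t(K_3,1-U)$. The terms of odd degree in $U$ cancel in the sum, and so the Cauchy--Schwarz Inequality gives
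\[a+b=2+6\int_0^1\left(\int_0^1U(s,s')\,ds'\right)^2ds\geq2+6x^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Bollobas}]
Every graphon is a limit of finite graphs~\cite{Lovasz}, so it suffices to consider a finite graph $G$. For non-negative vertex weights $z_v$ that sum to one, let
\[f(z):=6\sum_{\text{triangles }uvw}z_uz_vz_w-\frac83\sum_{\text{edges }uv}z_uz_v.\]
Uniform weights give $t(K_3,G)-\frac43t(K_2,G)$, so we want to show that $f\geq-2/3$. Choose a minimizer $z$ whose support is as small as possible.

Take distinct $u,v$ in the support and vary $z_u,z_v$ with their sum fixed. If $u$ and $v$ were non-adjacent, then $f$ would vary affinely, and we could make one of the two weights zero without increasing $f$. Hence the support is a clique. It follows that $f$ varies as $C+Dz_uz_v$ for some constants $C$ and $D$. If $D\geq0$, then we could again shrink the support. So $D<0$, which forces $z_u=z_v$. Thus, $z$ is uniform on a clique, say of order $m$, and
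\[f(z)=\frac{(m-1)(m-2)}{m^2}-\frac{4(m-1)}{3m}=-\frac23+\frac{(m-2)(m-3)}{3m^2}\geq-\frac23.\qedhere\]
\end{proof}

\end{document}
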